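\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ket}[1]{\lvert #1\rangle}

\begin{document}
\sloppy

\title{Communication Efficient Secret Sharing\\ For All Access Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A shared secret can often be decoded with less communication by contacting more parties than necessary and downloading a small piece from each. For threshold access structures, both classical and quantum, the least possible download is known, and it can be reached with shares no larger than the secret. To our knowledge, the corresponding questions for general access structures have remained open.

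We treat an arbitrary access structure on $n$ parties. The optimal classical download of an authorized set is a fractional covering number, and replicated sharing attains it for all sets at once, with exponentially large shares. We prove two main results.
\begin{itemize}
\item Exponential shares cannot be avoided by linear schemes. We exhibit an access structure that has a linear scheme with shares twice the size of the secret, yet every linear scheme with optimal download has a share $2^{\Omega(n)}$ times the size of the secret. This holds over every finite field and for secrets of any length.
\item Every quantum access structure has a single scheme in which each member of an authorized set $A$ sends only a fraction $1/g(A)$ of the size of the secret. Here $g(A)$ is the least number of parties whose removal leaves $A$ unauthorized. No smaller common download is possible.
\end{itemize}
When quantum helpers may send unequal amounts, we determine the optimal download only up to a factor of two.
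\end{abstract}

\section{Introduction}\label{sec:intro}

Secret sharing protects stored data against both the loss and the exposure of storage nodes. The traditional decoder contacts a minimal authorized set and downloads every share in it. With Shamir's scheme \cite{Sha79} of threshold $t$, this costs $t$ times the size of the secret. If $d>t$ parties are available, a suitably designed scheme needs only a fraction $1/(d-t+1)$ of the size of the secret from each of them, much as in the repair of regenerating codes. Many systems, however, do not trust all parties equally, and their authorized sets are not described by a threshold.

Formally, an \emph{access structure} on $[n]=\{1,\ldots,n\}$ is a family $\Gamma$ of \emph{authorized} sets that is closed under taking supersets, with $\emptyset\notin\Gamma$ and $[n]\in\Gamma$. A scheme for $\Gamma$ encodes a secret of $r$ symbols over $\F=\F_q$ into $n$ shares, where party $i$ stores $\sigma_i$ symbols. It has two properties:
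\begin{enumerate}
\item[(a)] \emph{secrecy}: the joint distribution of the shares of any set $B\notin\Gamma$ does not depend on the secret; and
\item[(b)] \emph{decoding}: for any $A\in\Gamma$, each \emph{helper} $i\in A$ can compute from its own share a message of $m_i$ symbols, which may depend on $A$, so that these messages determine the secret.
\end{enumerate}
We call $(m_i)_{i\in A}$ the \emph{download vector}, $\sum_i m_i$ the \emph{decoding bandwidth}, and $\max_i\sigma_i/r$ the \emph{information ratio}. A scheme is \emph{linear} if the shares are linear functions of the secret and of uniformly random field elements, and the messages are linear functions of the shares. We allow any $r$, so this includes the schemes often called multi-linear.

In a \emph{quantum} scheme, the secret, the shares and the messages consist of qudits of dimension $q$. Each helper acts locally on its share, and the decoder must recover the secret state exactly. The reduced state of an unauthorized set must not depend on the secret. Such a scheme exists if and only if any two authorized sets intersect \cite{Got00,Smi00}, in which case $\Gamma$ is a \emph{quantum access structure}.

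Call $G\subseteq A$ a \emph{cut} of $A\in\Gamma$ if $A\setminus G\notin\Gamma$. The \emph{gap} $g(A)$ is the least size of a cut, and the \emph{fractional covering number} of $A$ is
\[
\tau(A)=\min\Big\{\sum_{i\in A}b_i:\ b\geq0,\ \sum_{i\in G}b_i\geq1\text{ for all cuts }G\Big\}.
\]
For threshold $t$ and $|A|=d$, we have $g(A)=d-t+1$ and $\tau(A)=d/(d-t+1)$. This paper is concerned with the following question: \emph{Can every access structure be realized with optimal download, and at what cost in share size?}

\subsection{Previous Work}
For thresholds the answer is complete. Wang and Wong \cite{WW08} found the optimal bandwidth and attained it for one prescribed $d$. Huang, Langberg, Kliewer and Bruck \cite{HLKB16}, and Bitar and El Rouayheb \cite{BE18}, attained it for all $d$ simultaneously with information ratio one. Senthoor and Sarvepalli \cite{SS19,SS22} obtained the same bandwidth for quantum threshold schemes. There are extensions to ramp schemes and to schemes built from general linear codes \cite{HLKB16,MP18,SS23}, whose bandwidth guarantees are again stated in terms of the numbers of helpers and of colluding parties.

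Two ingredients for the general classical case are available from neighboring problems. Replicated sharing \cite{ISN87} can be converted locally into any other linear sharing \cite{CDI05}, and Fosli, Ishai, Kolobov and Wootters \cite{FIKW22} use it to optimize the download of threshold homomorphic secret sharing. Fractional covering programs govern private information retrieval under arbitrary collusion \cite{YLK20}. These ingredients give no lower bound on share size. Nor do they carry over directly to quantum secrets, which cannot be replicated.

\subsection{Contribution \& Outline}
Section~\ref{sec:primer} determines all achievable classical download vectors, for every $\Gamma$. This is a short adaptation of the ideas just mentioned, and it serves as our benchmark.

Section~\ref{sec:size} shows that, unlike for thresholds, optimal bandwidth can have an exponential price. For an explicit structure with information ratio at most $2$, every linear scheme with optimal bandwidth has information ratio at least $2^{0.134n}/(n^2+2n)$. The worst-case ratio of such schemes is therefore $2^{\Theta(n)}$. The proof uses Razborov's rank method \cite{Raz90}, in the polynomial form developed in \cite{RPRC16,PR17}. Since our structure has a small scheme, no scalar polynomial can witness the bound. We instead build vector-valued polynomials that are adapted to each decoder.

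Section~\ref{sec:quantum} constructs, for every quantum access structure, a scheme with the optimal common download $r/g(A)$ for all $A\in\Gamma$. It relies on the multiplication property of Reed--Solomon codes, familiar from multiparty computation \cite{CDM00}. It also uses a device that Goparaju, Fazeli and Vardy \cite{GFV16} applied to regenerating codes: reserve separate coordinates for each helper set, and fix the free coefficients for all sets at once through a product of determinants. Section~\ref{sec:conclusion} lists what remains open.

\section{Primer: Classical Schemes for any Access Structure}\label{sec:primer}

We begin with the converse. Its threshold case appears in \cite{WW08,HLKB16,SS22}, and the same argument works in general; see the Appendix.

\begin{lemma}\label{lem:cutset}
In any classical or quantum scheme, a download vector of $A\in\Gamma$ satisfies
\begin{equation}\label{eq:cutset}
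\sum_{i\in G}m_i\geq r\qquad\text{for every cut $G$ of $A$.}
\end{equation}
Hence $\sum_i m_i\geq\tau(A)\,r$ and $\max_i m_i\geq r/g(A)$.
\end{lemma}

\begin{example}\label{ex:wheel}
Let the minimal authorized sets be $\{1,4\}$, $\{2,4\}$, $\{3,4\}$ and $\{1,2,3\}$, and let $r=3$. Split the secret at random as $s=\rho_1+\rho_2+\rho_3+\rho_4$ in $\F^3$. For $i\leq3$, give $\rho_i$ to parties $i$ and $4$. Give $\rho_4$ to parties $1$, $2$ and $3$.

Write $|\rho|$ for the sum of the coordinates of $\rho$, and $e_1,e_2,e_3$ for the unit vectors. When all four parties are available, party $i\leq3$ sends the symbol $y_i=\rho_4(i)+|\rho_i|$. Party $4$ sends $y_4=\sum_{i\leq3}(\rho_i-|\rho_i|e_i)$, which takes two symbols because $|y_4|=0$. Then $s=y_4+\sum_{i\leq3}y_ie_i$. The bandwidth is $5$, whereas every minimal authorized set needs at least $6$.
\end{example}

\begin{construction}\label{cons:classical}
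Let $q\geq nr$, and let $\mathcal M$ be the family of maximal unauthorized sets.
\begin{enumerate}
\item \emph{Shares}: Choose $\rho_B\in\F^r$, for $B\in\mathcal M$, uniformly subject to $\sum_B\rho_B=s$. Party $i$ stores $\rho_B$ for every $B\not\ni i$.
\item \emph{Decoding Strategy}: Let $(m_i)_{i\in A}$ satisfy \eqref{eq:cutset}. We may assume that $m_i\leq r$. Split an $r\times\sum_i m_i$ Vandermonde matrix into blocks $D_i$ of $m_i$ columns. For $B\in\mathcal M$, the set $A\setminus B$ is a cut, so its blocks have rank $r$ together. Choose matrices $L_{i,B}$ with $\sum_{i\in A\setminus B}D_iL_{i,B}=\Id$. Helper $i$ sends $y_i=\sum_{B\not\ni i}L_{i,B}\,\rho_B$.
\end{enumerate}
\end{construction}

\begin{theorem}\label{thm:classical}
Construction~\ref{cons:classical} is a linear scheme for $\Gamma$ with information ratio at most $2^{n-1}$, and it achieves every download vector that satisfies \eqref{eq:cutset}. In particular, for a suitable $r$, every $A\in\Gamma$ decodes with the optimal bandwidth $\tau(A)\,r$.
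\end{theorem}

\begin{IEEEproof}
An unauthorized set lies in some $B\in\mathcal M$ and misses $\rho_B$, so it learns nothing. The decoder computes $\sum_iD_iy_i=\sum_B\rho_B=s$. For the last claim, let $r$ be a common denominator of rational optimal solutions to the programs defining the numbers $\tau(A)$.
\end{IEEEproof}

\section{Share Size of Optimal Bandwidth Schemes}\label{sec:size}

The shares of Construction~\ref{cons:classical} can be exponentially large even when $\Gamma$ has a very small scheme. One might hope to convert any small linear scheme into a bandwidth-optimal one at polynomial cost. We now rule this out.

\begin{construction}\label{cons:couples}
Fix $1\leq g\leq N$. The $n=2N$ parties are the pairs $(l,c)\in[N]\times\{0,1\}$, and we call $\{(l,0),(l,1)\}$ a \emph{couple}.
\begin{enumerate}
\item \emph{Access Structure}: A set belongs to $\Gamma_{N,g}$ if it contains a couple and has more than $g$ members.
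\item \emph{Helper Sets}: For each $I\subseteq[N]$ of size $g$, let $A_I=I\times\{0,1\}$.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:couples}
For $q>n$, the structure $\Gamma_{N,g}$ has a linear scheme with information ratio $2$. Every $g$-subset of $A_I$ is a cut, and $\tau(A_I)=2$.
\end{lemma}

\begin{IEEEproof}
Split the secret at random as $s'+s''$. Share $s'$ additively within each couple, independently across couples. Share $s''$ by Shamir's scheme with threshold $g+1$. This realizes $\Gamma_{N,g}$.

Removing $g$ parties from $A_I$ leaves only $g$ parties. Removing fewer leaves an intact couple and more than $g$ parties. So the minimal cuts are the $g$-subsets. The weights $b_i=1/g$ give $\tau(A_I)\leq2$, and two disjoint cuts give $\tau(A_I)\geq2$.
\end{IEEEproof}

\subsection{Decoding as a Matrix Identity}

\begin{lemma}\label{lem:identity}
In a linear scheme, one can attach matrices $K_j^B\in\F^{\sigma_j\times r}$ to every unauthorized set $B$, with $K_j^B=0$ for $j\in B$, so that the following holds. If $A$ decodes with download vector $(m_j)$, then there are matrices $R_j\in\F^{r\times\sigma_j}$ of rank at most $m_j$ such that
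\begin{equation}\label{eq:identity}
\sum_{j\in A}R_jK_j^B=\Id\qquad\text{for every }B\notin\Gamma.
\end{equation}
\end{lemma}

\begin{IEEEproof}
The zero secret has a sharing in which all shares of $B$ are zero. By secrecy, so does each unit vector of $\F^r$. Take these sharings as the columns of the matrices $K_j^B$. By linearity, $(K_j^Bs)_j$ is then a valid sharing of $s$, for every $s$.

If all messages of $A$ vanish, the secret must be zero. Hence the secret is a linear function of the messages. Let $R_j$ be the map that takes share $j$ to the contribution of its message to this function.
\end{IEEEproof}

For $y\in\{0,1\}^N$, the set $B_y=\{(l,1-y_l):l\in[N]\}$ contains no couple and is therefore unauthorized. Write $K_j(y)$ for $K_j^{B_y}$. Then
\begin{equation}\label{eq:vanish}
K_{(l,c)}(y)=0\quad\text{unless}\quad y_l=c.
\end{equation}
The rows of $K_j(y)$, viewed as functions of $y$, span a space of dimension at most $\sigma_j$. The plan is to show that optimal decoding forces many of these functions to be independent.

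\begin{example}\label{ex:g2}
Let $g=2$ and $I=\{1,l\}$, and suppose that $A_I$ has bandwidth $2r$. Let $U_j$ be the column space of $R_j$. By \eqref{eq:identity}, any two of the four spaces $U_j$ span $\F^r$. Their dimensions sum to at most $2r$, so any two of them are complementary.

By \eqref{eq:identity} and \eqref{eq:vanish}, the matrix $R_{(1,0)}K_{(1,0)}(y)$ is zero when $y_1=1$. Otherwise it is the projection onto $U_{(1,0)}$ along $U_{(l,y_l)}$. The two possible projections differ by a matrix of rank $r/2$. Thus this function depends only on $y_1$ and $y_l$, and its coefficient of $y_1y_l$ has rank $r/2$. Letting $l$ vary gives $\sigma_{(1,0)}\geq(N-1)r/2$.
\end{example}

\subsection{Polynomials Adapted to the Decoder}

For larger $g$, we need polynomials of degree $g$ whose degree drops below $g/2$ whenever one variable is fixed and the result is restricted to the corresponding decoder subspace. The next lemma supplies their coefficients.

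\begin{lemma}\label{lem:interp}
Let $|I|=g$, and let $U_{(l,c)}\subseteq\F^r$ be subspaces indexed by $I\times\{0,1\}$. Suppose that, for every $J\subseteq I$ with $|J|\leq g/2$, the summation map
\[
\Sigma_J:\bigoplus_{l\in J}\big(U_{(l,0)}\oplus U_{(l,1)}\big)\longrightarrow\F^r
\]
from the external direct sum has a kernel of dimension at most $\delta$. Then there is a space $\Phi$ of row vectors, with $\dim\Phi\geq r-2^g\delta$, that has the following property. For every $\varphi\in\Phi$ there are row vectors $(\varphi_T)_{T\subseteq I}$ with $\varphi_I=\varphi$ and
\begin{equation}\label{eq:drop}
\big(\varphi_T+c\,\varphi_{T\cup\{l\}}\big)\,U_{(l,c)}=0
\end{equation}
whenever $|T|\geq g/2$, $l\in I\setminus T$ and $c\in\{0,1\}$.
\end{lemma}

\begin{IEEEproof}
Start with $\Phi=\F^{1\times r}$ and $\varphi_I=\varphi$. Process the sets $T\subsetneq I$ with $|T|\geq g/2$ in order of decreasing size. Throughout, the vectors defined so far will be linear functions of $\varphi\in\Phi$.

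At the set $T$, put $J=I\setminus T$, so that $|J|\leq g/2$. The vectors $\varphi_{T\cup\{l\}}$ are already defined. Condition \eqref{eq:drop} says that $\varphi_T\circ\Sigma_J$ equals the functional
\[
(u_{(l,c)})\longmapsto-\sum_{l\in J}\varphi_{T\cup\{l\}}\,u_{(l,1)}.
\]
A solution $\varphi_T$ exists exactly when this functional vanishes on $\ker\Sigma_J$. That imposes at most $\delta$ linear conditions on $\varphi$. Shrink $\Phi$ accordingly, and choose the solution linearly in $\varphi$.

There are fewer than $2^g$ steps. At the end, set $\varphi_T=0$ for $|T|<g/2$.
\end{IEEEproof}

\begin{theorem}\label{thm:size}
Consider a linear scheme for $\Gamma_{N,g}$, over any finite field and with any secret length $r$. If every set $A_I$ decodes with bandwidth at most $(2+\varepsilon)r$, then
\begin{equation}\label{eq:main}
\sum_j\sigma_j\ \geq\ (1-2^g\varepsilon)\,r\cdot\frac{\binom Ng}{\sum_{t<g/2}\binom Nt}.
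\end{equation}
\end{theorem}

\begin{IEEEproof}
\emph{Part 1:} Fix $I$. Let $R_j$, for $j\in A_I$, be given by Lemma~\ref{lem:identity}, and let $U_j$ be the column space of $R_j$. For a $g$-subset $G\subseteq A_I$, apply \eqref{eq:identity} with $B=A_I\setminus G$. This gives $\sum_{j\in G}U_j=\F^r$.

The complement of $G$ in $A_I$ is also a $g$-subset, so its subspaces have total dimension at least $r$. Therefore $\sum_{j\in G}\dim U_j\leq(1+\varepsilon)r$, and the summation map on $G$ has a kernel of dimension at most $\varepsilon r$. The same bound holds for every subset of $G$. So Lemma~\ref{lem:interp} applies with $\delta=\varepsilon r$, and yields a space $\Phi_I$ of dimension at least $(1-2^g\varepsilon)r$.

\emph{Part 2:} For $T\subseteq[N]$, write $y^T=\prod_{l\in T}y_l$. Let $\mathcal S$ be the span of all functions from $\{0,1\}^N$ to $\F^{1\times r}$ of the form
\[
y\longmapsto y^T\,\psi K_j(y),
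\]
where $j$ is a party, $\psi\in\F^{1\times\sigma_j}$, and $|T|<g/2$. This space does not depend on $I$, and
\begin{equation}\label{eq:upper}
\dim\mathcal S\leq\sum_{t<g/2}\binom Nt\cdot\sum_j\sigma_j .
\end{equation}
For $\varphi\in\Phi_I$, define $Q_{I,\varphi}(y)=\sum_{T\subseteq I}y^T\varphi_T$. We claim that $Q_{I,\varphi}\in\mathcal S$.

Let $j=(l,c)\in A_I$. When $y_l=c$,
\[
Q_{I,\varphi}(y)=\sum_{T\subseteq I\setminus\{l\}}y^T\big(\varphi_T+c\,\varphi_{T\cup\{l\}}\big).
\]
By \eqref{eq:drop}, multiplying on the right by $R_j$ kills the terms with $|T|\geq g/2$. Hence
\begin{multline*}
Q_{I,\varphi}(y)R_jK_j(y)\\
=\sum_{\substack{T\subseteq I\setminus\{l\}\\ |T|<g/2}}y^T\big(\varphi_T+c\,\varphi_{T\cup\{l\}}\big)R_jK_j(y).
\end{multline*}
This equality also holds when $y_l\neq c$, since both sides then vanish by \eqref{eq:vanish}. The right side lies in $\mathcal S$. By \eqref{eq:identity}, the left sides sum over $j\in A_I$ to $Q_{I,\varphi}(y)$, which proves the claim.

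\emph{Part 3:} The monomials $y^T$ are linearly independent functions on $\{0,1\}^N$. The only term of degree $g$ in $Q_{I,\varphi}$ is $y^I\varphi$. So, as $I$ ranges over the $g$-subsets of $[N]$ and $\varphi$ ranges over a basis of $\Phi_I$, the functions $Q_{I,\varphi}$ are linearly independent. Thus $\dim\mathcal S\geq(1-2^g\varepsilon)r\binom Ng$. Comparing with \eqref{eq:upper} gives \eqref{eq:main}.
\end{IEEEproof}

\begin{corollary}\label{cor:size}
Consider linear schemes for $\Gamma_{N,g}$ in which every $A_I$ has bandwidth at most $(2+2^{-g-1})r$. These include all linear schemes with optimal bandwidth.
\begin{enumerate}
\item[(a)] For $N=3g$, the information ratio is at least $2^{0.134n}/(n^2+2n)$.
\item[(b)] For fixed $g$ and growing $n$, it is $\Omega(n^{\lfloor g/2\rfloor})$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
Divide \eqref{eq:main} by $nr$, noting that $1-2^g\varepsilon=1/2$. For (a), let $H$ be the binary entropy function. We have $\binom N{N/3}\geq2^{NH(1/3)}/(N+1)$ and $\sum_{t\leq N/6}\binom Nt\leq2^{NH(1/6)}$, while $H(1/3)-H(1/6)>0.268$. For (b), the fraction in \eqref{eq:main} has order $N^{\lfloor g/2\rfloor+1}$.
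\end{IEEEproof}

By part (b), no fixed polynomial overhead in share size allows linear schemes to come within every constant factor $1+\varepsilon$ of the optimal bandwidth.

\emph{Remark:} Some restriction on the slack is needed. In Lemma~\ref{lem:couples}, share $s''$ with the scheme of \cite{HLKB16} in place of Shamir's. The information ratio remains $2$, and each $A_I$ decodes with bandwidth $4r$.

\section{Quantum Schemes for any Access Structure}\label{sec:quantum}

Call $\Gamma$ \emph{self-dual} if, of any set and its complement, exactly one is authorized. Following \cite{Got00}, we reduce to this case by adding a party $0$. For $S\subseteq[n]$, keep the status of $S$, and declare $S\cup\{0\}$ authorized exactly when $[n]\setminus S\notin\Gamma$. The new family is closed under taking supersets, because any two sets in $\Gamma$ intersect. It is self-dual, and it leaves the cuts of every $A\in\Gamma$ unchanged. A scheme for it gives a scheme for $\Gamma$ once share $0$ is discarded. We therefore assume that $\Gamma$ is self-dual in the lemmas and the construction below.

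\begin{example}\label{ex:fano}
Let the parties be the points of the Fano plane, and let a set be authorized if it contains a line. The full set has gap $3$, the sets of six points have gap $2$, and the remaining authorized sets have gap $1$. We want helpers to send $r/3$, $r/2$ and $r$ qudits in these three cases. The full set would then have bandwidth $7r/3$, compared with $3r$ for a line.

Observe that authorized sets with gaps $g$ and $g'$ always share at least $g+g'-1$ parties. This is just enough points to interpolate the product of two polynomials of degrees less than $g$ and $g'$. Interpolating that product is what will allow one state to be decoded in all of these ways.
\end{example}

Give each party $i$ a list $\alpha_{i,1},\ldots,\alpha_{i,2r}$ of field elements, all distinct across the parties, and say that $i$ \emph{owns} them. A \emph{scenario} $a$ consists of a divisor $g_a$ of $r$ and a set $P_a$ of these points. In scenario $a$, each party will send $r/g_a$ qudits for every point of $P_a$ that it owns. A finite family of scenarios is \emph{compatible} if
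\begin{equation}\label{eq:compat}
|P_a\cap P_{a'}|\geq g_a+g_{a'}-1
\end{equation}
for all $a,a'$ in the family, including $a=a'$.

\begin{lemma}\label{lem:compat}
For self-dual $\Gamma$, each of the following two families is compatible.
\begin{enumerate}
\item[(a)] One scenario for every $A\in\Gamma$, with $g_a=g(A)$ and $P_a=\{\alpha_{i,1}:i\in A\}$. Here $r$ is a multiple of every gap.
\item[(b)] One scenario for every $A\in\Gamma$ and every $m\in\{0,\ldots,r\}^A$ satisfying \eqref{eq:cutset}, with $g_a=r$ and $P_a=\{\alpha_{i,t}:i\in A,\ t\leq2m_i\}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) Suppose that $|A\cap A'|\leq g(A)+g(A')-2$. Split $A\cap A'$ into $G$ and $G'$ with $|G|<g(A)$ and $|G'|<g(A')$. Then $A\setminus G$ and $A'\setminus G'$ are disjoint authorized sets, which is impossible.

(b) Extend each vector $m$ by zeros outside $A$. If $S\in\Gamma$, then its complement is unauthorized, so $A\cap S$ is a cut and $\sum_{i\in S}m_i\geq r$. Given two vectors $m$ and $m'$, let $S=\{i:m_i\leq m'_i\}$. Either $S$ or its complement is authorized. In both cases $\sum_i\min(m_i,m'_i)\geq r$, and so $|P_a\cap P_{a'}|\geq2r$.
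\end{IEEEproof}

\subsection{Local Inner Products}

Let $V$ be the space of polynomials in $\F[z]$ of degree less than $r$. For a divisor $g$ of $r$, let $W_g$ be the span of $1,z^g,z^{2g},\ldots,z^{r-g}$, which has dimension $r/g$. Every $f\in V$ can be written uniquely as $f=\sum_{j<g}z^jf_j$ with $f_j\in W_g$. For a scenario $a$ and a point $\alpha$, take $g=g_a$ and define
\[
f^a(\alpha)=\sum_{j<g_a}\alpha^jf_j\in W_{g_a}.
\]

\begin{lemma}\label{lem:forms}
Given a compatible family and a large enough $q$, there are a nondegenerate bilinear form $\langle\cdot,\cdot\rangle$ on $V$ and bilinear forms $\langle\cdot,\cdot\rangle_\alpha^{a,a'}$ on $W_{g_a}\times W_{g_{a'}}$, for $\alpha\in P_a\cap P_{a'}$, such that
\begin{equation}\label{eq:local}
\langle f,h\rangle=\sum_{\alpha\in P_a\cap P_{a'}}\big\langle f^a(\alpha),h^{a'}(\alpha)\big\rangle_\alpha^{a,a'}
\end{equation}
for all $a,a'$ and all $f,h\in V$. Moreover, every form $\langle\cdot,\cdot\rangle_\alpha^{a,a}$ is nondegenerate.
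\end{lemma}

\begin{IEEEproof}
Fix $a,a'$ and put $e=g_a+g_{a'}-2$. By \eqref{eq:compat}, we can choose $P_0\subseteq P_a\cap P_{a'}$ of size $e+1$. Let $\ell_\beta(z)$, for $\beta\in P_0$, be its Lagrange polynomials, and let $P_1=(P_a\cap P_{a'})\setminus P_0$. For a constant $\kappa\neq0$, set
\[
L_\alpha=\kappa\ \ (\alpha\in P_1),\qquad
L_\beta=\ell_\beta-\kappa\sum_{\alpha\in P_1}\ell_\beta(\alpha)\ \ (\beta\in P_0).
\]
These polynomials have degree at most $e$. If $e>0$, they are all nonzero. If $e=0$, they are all nonzero for all but at most one $\kappa\neq0$, and we avoid that value. For every $p\in\F[Z]$ of degree at most $e$,
\[
p(z)=\sum_{\alpha\in P_a\cap P_{a'}}L_\alpha(z)\,p(\alpha).
\]
By linearity, the same identity holds when $p$ has coefficients in $\F[z]$. Apply it to $p(Z)=(\sum_jZ^jf_j)(\sum_jZ^jh_j)$, where $f$ is decomposed according to $g_a$ and $h$ according to $g_{a'}$. This gives
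\[
fh=\sum_{\alpha\in P_a\cap P_{a'}}L_\alpha\,f^a(\alpha)\,h^{a'}(\alpha).
\]
Each term has degree at most $e+(r-g_a)+(r-g_{a'})=2r-2$. Let $\lambda$ be a linear functional on the polynomials of degree at most $2r-2$, the same for all pairs $a,a'$. Define
\[
\langle f,h\rangle=\lambda(fh),\qquad\langle u,v\rangle_\alpha^{a,a'}=\lambda(L_\alpha uv).
\]
Then \eqref{eq:local} holds for every $\lambda$.

Each form that must be nondegenerate is of the type $\lambda(Luv)$ on some $W_g$, with $L\neq0$. This includes the form on $V=W_1$. Its Gram determinant is a polynomial in $\lambda(1),\ldots,\lambda(z^{2r-2})$ of degree at most $r$.

This polynomial is nonzero. To see this, work over the algebraic closure, and let $\lambda$ be the sum of the evaluations at $r/g$ points $\xi_t$ such that $L(\xi_t)\neq0$ and the powers $\xi_t^g$ are distinct. The Gram matrix is then $M^{\mathsf T}\operatorname{diag}(L(\xi_t))\,M$, where $M$ is an invertible Vandermonde matrix.

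The product of all the determinants is thus a nonzero polynomial of degree at most $r(1+\sum_a|P_a|)$. By the Schwartz--Zippel lemma, it is nonzero at some $\lambda$ over $\F_q$ once $q$ exceeds this degree.
\end{IEEEproof}

\subsection{Encoding and Decoding}

\begin{construction}\label{cons:quantum}
Fix a compatible family and the forms of Lemma~\ref{lem:forms}. Let
\[
X=\bigoplus_a\ \bigoplus_{\alpha\in P_a}W_{g_a},
\]
and write its vectors as $x=(x_{a,\alpha})$. Each slot $(a,\alpha)$ is a register of $r/g_a$ qudits, held by the owner of $\alpha$. For $f\in V$, let $e_a(f)\in X$ have $f^a(\alpha)$ in each slot $(a,\alpha)$, and zero in the slots of all other scenarios. Let $X_0$ be the span of all differences $e_a(f)-e_{a'}(f)$.
\begin{enumerate}
\item \emph{Shares}: The basis states of the secret are indexed by $V$ and are encoded as
\begin{equation}\label{eq:encode}
\ket f\longmapsto|X_0|^{-1/2}\sum_{x\in X_0}\ket{e_a(f)+x}.
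\end{equation}
The right side does not depend on $a$.
\item \emph{Decoding Strategy}: For $\alpha\in P_a$, define the linear map $\pi_{a,\alpha}:X\to W_{g_a}$ by requiring that
\begin{equation}\label{eq:pi}
\big\langle\pi_{a,\alpha}(x),v\big\rangle_\alpha^{a,a}=\sum_{a':\,\alpha\in P_{a'}}\big\langle x_{a',\alpha},v\big\rangle_\alpha^{a',a}
\end{equation}
for all $v\in W_{g_a}$. In scenario $a$, the owner of $\alpha$ overwrites $x_{a,\alpha}$ with $\pi_{a,\alpha}(x)$ and sends this register.
\end{enumerate}
\end{construction}

The map $\pi_{a,\alpha}$ is well defined because the form on the left of \eqref{eq:pi} is nondegenerate. Its value is $x_{a,\alpha}$ plus a linear function of the other slots with the same point $\alpha$. The overwriting step is therefore a permutation of basis states, carried out within a single share.

\begin{lemma}\label{lem:decode}
The map \eqref{eq:encode} is an isometry. In every scenario, the decoder recovers the secret exactly, and the state left on all other registers does not depend on the secret.
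\end{lemma}

\begin{IEEEproof}
Fix $a$, and write $\pi=(\pi_{a,\alpha})_{\alpha\in P_a}$. For a tuple $u=(u_\alpha)_{\alpha\in P_a}$, define $d(u)\in V$ by
\[
\langle d(u),h\rangle=\sum_{\alpha\in P_a}\big\langle u_\alpha,h^a(\alpha)\big\rangle_\alpha^{a,a}\qquad(h\in V).
\]
For any scenario $a'$, equations \eqref{eq:pi} and \eqref{eq:local} give
\begin{align*}
\big\langle d(\pi(e_{a'}(f))),h\big\rangle
&=\sum_{\alpha\in P_{a'}\cap P_a}\big\langle f^{a'}(\alpha),h^a(\alpha)\big\rangle_\alpha^{a',a}\\
&=\langle f,h\rangle .
\end{align*}
So $d\circ\pi\circ e_{a'}$ is the identity for every $a'$, and $d\circ\pi$ vanishes on $X_0$. Hence the cosets $e_a(f)+X_0$ are distinct, and \eqref{eq:encode} is an isometry.

Put $E=\pi\circ e_a$, and let $\bar x$ denote the part of $x$ outside the slots of scenario $a$. Since $e_a(f)$ vanishes outside those slots, the helpers turn the encoding of $\ket f$ into
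\[
|X_0|^{-1/2}\sum_{x\in X_0}\ket{E(f)+\pi(x)}\,\ket{\bar x}.
\]
The decoder receives the first register. Because $d\circ E$ is the identity, the map $u\mapsto(d(u),\,u-E(d(u)))$ is a bijection onto $V\times\ker d$. Applying it yields
\[
\ket f\otimes|X_0|^{-1/2}\sum_{x\in X_0}\ket{\pi(x)}\,\ket{\bar x}.
\]
The second factor does not depend on $f$. By linearity, the claim holds for every secret state.
\end{IEEEproof}

\begin{theorem}\label{thm:quantum}
Let $\Gamma$ be any quantum access structure on $n$ parties, and let $q$ be large enough in terms of $n$ and $r$.
\begin{enumerate}
\item[(a)] If $r$ is divisible by $1,2,\ldots,n+1$, there is a quantum scheme for $\Gamma$ in which every $A\in\Gamma$ decodes with $r/g(A)$ qudits from each helper. In every quantum scheme, some helper in $A$ sends at least this much.
\item[(b)] For every $r$, there is a quantum scheme for $\Gamma$ that achieves the download vector $2m$ for every $A\in\Gamma$ and every $m$ satisfying \eqref{eq:cutset}.
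\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Pass to the self-dual structure on $n+1$ parties, whose gaps are at most $n+1$. Apply Construction~\ref{cons:quantum} to family (a) or (b) of Lemma~\ref{lem:compat}. A helper sends $r/g(A)$ qudits in the first case and $2m_i$ qudits in the second. In the second case, any entries of $m$ above $r$ are first lowered to $r$, which preserves \eqref{eq:cutset}. Decoding succeeds by Lemma~\ref{lem:decode}.

Now let $B$ be unauthorized. Its complement $A$ is authorized, so some scenario uses only parties in $A$; in case (b), take $m_i=r$ for all $i\in A$. Decoding in that scenario does not touch the registers of $B$. By Lemma~\ref{lem:decode}, their state does not depend on the secret. The converse in (a) is Lemma~\ref{lem:cutset}.
\end{IEEEproof}

Suppose that the restriction of $\Gamma$ to $A$ has a transitive automorphism group. Averaging over the group gives $\tau(A)=|A|/g(A)$, so part (a) also attains the optimal total bandwidth of $A$. This covers the full set in Example~\ref{ex:fano}, as well as the threshold bandwidth of \cite{SS22}.

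\section{Conclusion}\label{sec:conclusion}

Every classical access structure admits optimal download for all authorized sets at once, and every quantum access structure admits the optimal common download. For linear classical schemes, the worst-case information ratio required for optimal bandwidth is $2^{\Theta(n)}$, even among structures that otherwise need ratio at most $2$.

Three questions remain open. We do not know whether the factor $2$ in Theorem~\ref{thm:quantum}(b) can be removed, so the optimal total quantum bandwidth of a general set $A$ is located only between $\tau(A)r$ and $2\tau(A)r$. Theorem~\ref{thm:size} does not cover nonlinear schemes. It also leaves open whether a large constant multiple of the optimal bandwidth can always be reached with polynomial overhead in share size.

\appendix[The Cut-Set Bound]

\begin{IEEEproof}[Proof of Lemma~\ref{lem:cutset}]
Take logarithms to base $q$. Let $G$ be a cut of $A$, and let $Y_S$ denote the messages sent by the helpers in $S$.

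In the classical case, let the secret $s$ be uniform. Decoding gives $I(s;Y_A)=r$, and secrecy gives $I(s;Y_{A\setminus G})=0$. Hence
\[
r=I(s;Y_G\mid Y_{A\setminus G})\leq H(Y_G)\leq\sum_{i\in G}m_i .
\]

In the quantum case, let the secret be maximally entangled with a reference system $R$. Exact recovery and data processing give $I(R;Y_A)\geq2r$. The channel from the secret to $Y_{A\setminus G}$ is constant, so $I(R;Y_{A\setminus G})=0$. A conditional entropy of $Y_G$ is at most $\log\dim Y_G$ in absolute value, and therefore
\begin{align*}
2r&\leq I(R;Y_G\mid Y_{A\setminus G})\\
&=H(Y_G\mid Y_{A\setminus G})-H(Y_G\mid R\,Y_{A\setminus G})\leq2\sum_{i\in G}m_i .
\end{align*}

This proves \eqref{eq:cutset}. The vector $m/r$ is thus feasible in the program defining $\tau(A)$, which gives the bound on the sum. A cut of size $g(A)$ gives the bound on the maximum.
\end{IEEEproof}

\end{document}
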